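\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\jx}{\langle x\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\title{A short proof of asymptotic stability of small solitary waves for the magnetic nonlinear Schr\"odinger equation in $\RR^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation $i\psi_t=H\psi\pm|\psi|^2\psi$ in $\RR^3$, where $H$ is a magnetic Schr\"odinger operator with one eigenvalue. Koo proved that every solution which is small in $H^1$ is the sum of a convergent standing wave and a wave which scatters. We give a short proof of this theorem under the same hypotheses. The main point is that $(K^2-\Delta)^{1/2}(H+K^2)^{-1/2}$ tends to the identity as $K\to\infty$, both on $L^p$ and on weighted $L^2$ spaces. As a result, all the dispersive estimates for $H$ hold with one derivative as soon as they hold with none.
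\end{abstract}

\section{Introduction}

Let $\psi(x,t):\RR^3\times[0,\infty)\to\CC$ solve
\begin{equation}\label{nls}
 i\partial_t\psi=H\psi+g(\psi),\qquad \psi(0)=\psi_0\in H^1(\RR^3),
\end{equation}
where $g(\psi)=\pm|\psi|^2\psi$ and
\begin{equation}\label{H}
 H\psi=-\Delta\psi+iA\cdot\nabla\psi+i\nabla\cdot(A\psi)+V\psi .
\end{equation}
The potentials $A:\RR^3\to\RR^3$ and $V:\RR^3\to\RR$ describe the magnetic and electric fields, and $H=(i\nabla+A)^2+V-|A|^2$. A solution on an interval $I$ will mean a function in $C(I;H^1)\cap C^1(I;H^{-1})$ which satisfies \eqref{nls}.

A simple eigenvalue of $H$ generates a branch of small standing waves $e^{-iEt}Q(x)$. When there is no other eigenvalue, one expects every small solution to settle on this branch. For $A=0$ this was shown by Soffer and Weinstein \cite{SW} for localized perturbations, and by Gustafson, Nakanishi and Tsai \cite{GNT} in the energy space. Koo \cite{Koo} proved the energy space result in the presence of a magnetic potential. Our purpose is to give a simpler proof of Koo's theorem.

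Write $\jx=(1+|x|^2)^{1/2}$. We work under the following hypotheses.

\begin{assumption}\label{a1} (Self-adjointness)
$A$ and $V$ are real, and $\nabla\cdot A\in L^2+L^\infty$.
\end{assumption}

\begin{assumption}\label{a2} (Spectrum)
The only eigenvalue of $H$ is a simple eigenvalue $e_0<0$, and zero is not a resonance in the sense of \cite{EGS}.
\end{assumption}

\begin{assumption}\label{a3} (Decay and regularity)
$A$ is continuous and, for some $\epsilon>0$ and all sufficiently small $\epsilon'\in(0,\epsilon)$,
\[
 |A(x)|+\jx|V(x)|\lesssim\jx^{-1-\epsilon},\qquad
 \jx^{1+\epsilon'}A\in\dot W^{\frac12,6}(\RR^3).
\]
\end{assumption}

The other conditions listed in \cite{Koo} follow from Assumption \ref{a3}. By the theorems of Kato--Rellich and Weyl, $H$ is self-adjoint with domain $H^2$, form domain $H^1$ and essential spectrum $[0,\infty)$. In particular $e^{-itH}$ is a bounded group on $H^1$ and on $H^{-1}$.

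Let $(f,h)=\int\bar fh\,dx$ and $\la f,h\ra=\Re(f,h)$. Let $\phi_0$ be a normalized eigenfunction, so that $P_c=1-\phi_0(\phi_0,\cdot)$ projects onto the continuous spectral subspace. We set $\|f\|_{H^{k,s}}=\|\jx^sf\|_{H^k}$ and $L^{2,s}=H^{0,s}$. Fix any $\sigma>1$; the choice in \cite{Koo} is $\sigma>4$. Derivatives in $z=z_1+iz_2$ are real derivatives: $D_j=\partial/\partial z_j$ and $DQ[z]\zeta=\zeta_1D_1Q[z]+\zeta_2D_2Q[z]$.

\begin{lemma}\label{bound} (Nonlinear bound states)
For some $\delta_0>0$ there are smooth functions $Q[z]\in H^{2,2\sigma}$ and $E[z]\in\RR$ of $z\in\CC$, $|z|\le\delta_0$, such that
\begin{equation}\label{nep}
 HQ+g(Q)=EQ,\qquad(\phi_0,Q[z])=z .
\end{equation}
They satisfy $Q[e^{i\alpha}z]=e^{i\alpha}Q[z]$, $E[z]=E[|z|]=e_0+O(|z|^2)$, and
\begin{equation}\label{Qest}
 Q[z]=z\phi_0+O(|z|^3),\quad DQ[z]\zeta=\zeta\phi_0+O(|z|^2|\zeta|)
 \quad\text{in }H^{2,2\sigma}.
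\end{equation}
No other solution $Q$ of \eqref{nep} has $\|Q-z\phi_0\|_{H^2}\le|z|^2$.
\end{lemma}

The last sentence identifies $Q[z]$ with the family used in \cite{Koo}. The dispersive part of the solution will be measured, for $0\le t<\infty$, by
\[
 \|\eta\|_X=\|\eta\|_{L^2_tH^{1,-\sigma}}+\|\eta\|_{L^3_tW^{1,18/5}}+\|\eta\|_{L^\infty_tH^1}.
\]

\begin{theorem}\label{main} (Asymptotic stability \cite{Koo})
Suppose that Assumptions \ref{a1}--\ref{a3} hold and that $\|\psi_0\|_{H^1}$ is small enough. Then \eqref{nls} has a unique solution on $[0,\infty)$, and this solution has a unique decomposition
\begin{equation}\label{dec}
 \psi=Q[z]+\eta,\qquad\la i\eta,D_1Q[z]\ra=\la i\eta,D_2Q[z]\ra=0 .
\end{equation}
The function $z(t)$ is $C^1$, and
\[
 \|z\|_{L^\infty_t}+\|\eta\|_X\lesssim\|\psi_0\|_{H^1},\qquad
 \|\dot z+iE[z]z\|_{L^1_t}\lesssim\|\psi_0\|_{H^1}^3 .
\]
There are $z_+\in\CC$ and $\eta_+\in H^1\cap\operatorname{Ran}P_c$ such that, as $t\to\infty$,
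\[
 z(t)\exp\Big(i\int_0^tE[z(s)]\,ds\Big)\to z_+,\qquad E[z(t)]\to E[z_+],
\]
\[
 \|\eta(t)-e^{-itH}\eta_+\|_{H^1}\to0 .
\]
\end{theorem}

We compare the proof with earlier ones. The decomposition \eqref{dec} and the outline of the nonlinear argument come from \cite{GNT}, where endpoint Strichartz estimates are used. For magnetic operators such estimates were proved in \cite{DFVV,D}, under conditions on the magnetic field which are not assumed here. Like \cite{Koo}, and Mizumachi \cite{M1,M2} before, we use weighted $L^2_t$ estimates instead.

The main linear difficulty is that $\nabla$ does not commute with $H$, whose coefficients are rough. The usual remedy is to compare $\nabla$ with the square root of $H$ plus a constant. On $L^p$ this is done in \cite{GNT,Koo} through second order elliptic estimates, bounded imaginary powers and complex interpolation. The weighted spaces are treated in \cite{Koo} by a separate argument, with rescaled resolvents and iterated commutators. We replace all of this (Lemmas 6--9 and Appendix B of the arXiv version of \cite{Koo}) by one Neumann series. It shows that
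\[
 S=(K^2-\Delta)^{1/2}(H+K^2)^{-1/2}=1+O(K^{-1})
\]
on each of the spaces involved. Moving a derivative through $e^{-itH}$ then amounts to conjugating $e^{-itH}$ by $S$, which is harmless. Comparing square roots through their resolvent integrals is a classical device in the $L^2$ theory of the Kato square root problem; see \cite{AT,GHN}. We use it with a large parameter, so that invertibility on all our spaces is automatic.

To state the outcome, call $(q,Y)$ \emph{admissible} if either
\[
 Y=L^p,\quad 2\le p<6,\quad\frac2q+\frac3p=\frac32,
 \qquad\text{or}\qquad Y=L^{2,-\sigma},\quad q=2 .
\]
The dual space $Y'$ is then $L^{p'}$ or $L^{2,\sigma}$. For any of these spaces let $Y_0=Y$ and $Y_1=\{f\in Y:\nabla f\in Y\}$. Put
\[
 U(t)=e^{-itH}P_c,\qquad\Gamma F(t)=\int_0^tU(t-s)F(s)\,ds .
\]

\begin{theorem}\label{linear} (Linear estimates)
Let $(q,Y)$ and $(r,Z)$ be admissible, and let $k\in\{0,1\}$. Then, on $0\le t<\infty$,
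\begin{equation}\label{lin}
 \|U(t)f\|_{L^q_tY_k}\lesssim\|f\|_{H^k},\qquad
 \|\Gamma F\|_{L^q_tY_k}\lesssim\|F\|_{L^{r'}_t(Z')_k}.
\end{equation}
\end{theorem}

There are two further simplifications. The exponential decay estimates for bound states, which take up most of Appendix A of \cite{Koo}, are not needed: polynomial weights suffice, and these follow by iterating the free resolvent. Also, each of the three source terms in the equation for $\eta$ is estimated directly in a space dual to one of the three parts of $X$, so that a single inequality closes the argument.

Apart from textbook facts, we quote only the derivative-free estimates of Erdo\u{g}an, Goldberg and Schlag \cite{EGS} and the Christ--Kiselev lemma, both of which are also inputs to \cite{Koo}. We prove Theorem \ref{linear} in Section \ref{seclin}, Theorem \ref{main} in Section \ref{secmain}, and Lemma \ref{bound} in the appendix.

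\section{Linear estimates}\label{seclin}

Let $\rho=\jx^{-\sigma}$. The next lemma is contained in \cite[Theorems 1.1 and 1.2]{EGS}, with $n=3$ and $\alpha=0$.

\begin{lemma}\label{egs} (Strichartz and resolvent estimates \cite{EGS})
Under Assumptions \ref{a2} and \ref{a3}, the spectrum of $H$ in $[0,\infty)$ is absolutely continuous, and
\begin{equation}\label{lap}
 \sup_{\tau\ge0}\|\rho(H-\tau-i0)^{-1}\rho\|_{L^2\to L^2}<\infty .
\end{equation}
Moreover $\|U(t)f\|_{L^q_tL^p}\lesssim\|f\|_{L^2}$ for $2\le p<6$ and $\frac2q+\frac3p=\frac32$.
\end{lemma}

We also use the Christ--Kiselev lemma \cite{CK}, in the form of \cite[Lemma 2.4]{T}. Let $B_1,B_2$ be Banach spaces, let $N(t,s):B_1\to B_2$ be a norm-continuous kernel, and let $1\le a<b\le\infty$. If $F\mapsto\int_0^\infty N(t,s)F(s)\,ds$ is bounded from $L^a_tB_1$ to $L^b_tB_2$, then so is $F\mapsto\int_0^tN(t,s)F(s)\,ds$, with a norm controlled by the first.

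In Theorem \ref{linear} we have $Z'\subset H^{-1}$. Hence $\Gamma F(t)$ is defined as an integral in $H^{-1}$, and it is enough to prove \eqref{lin} for a dense class of $F$. The case $k=0$ is standard; the weighted part goes back to Kato \cite{K1}. We include the argument.

\begin{lemma}\label{k0} (Estimates without derivatives)
The bounds \eqref{lin} hold for $k=0$.
\end{lemma}

\begin{proof}
We first extend \eqref{lap} to the upper half plane. For $\|f\|_{L^2}=1$ and $\Im\omega>0$, the spectral theorem gives
\[
 m(\omega):=(\rho f,(H-\omega)^{-1}P_c\rho f)=\int_0^\infty\frac{h(\tau)\,d\tau}{\tau-\omega},
 \qquad 0\le h\in L^1 .
\]
Since $e_0<0$, \eqref{lap} implies $|m(\tau+i0)|\le C$ for $\tau\ge0$. For $\tau<0$ we then have $0\le m(\tau)\le\lim_{\varepsilon\downarrow0}\Re m(i\varepsilon)\le C$. The density $h=\pi^{-1}\Im m(\cdot+i0)$ is bounded and integrable, hence in $L^2$. So $m$ is in the Hardy space and is the Poisson integral of its boundary values. Thus $|m|\le C$, and by polarization $\rho(H-\omega)^{-1}P_c\rho$ is bounded on $L^2$ uniformly for $\Im\omega>0$.

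Let $F\in C_c((0,\infty);L^2)$ and $u=\Gamma(\rho F)$. The transform $\hat F(\omega)=\int_0^\infty e^{it\omega}F(t)\,dt$ satisfies $\rho\hat u=-i\rho(H-\omega)^{-1}P_c\rho\hat F$. Applying Plancherel's theorem on $\Im\omega=\varepsilon$ and letting $\varepsilon\to0$, we obtain $\|\rho u\|_{L^2_tL^2}\lesssim\|F\|_{L^2_tL^2}$. This is the second bound in \eqref{lin} for $q=r=2$. It also gives
\[
 \Big\|\int_0^\infty U(-s)\rho F\,ds\Big\|_{L^2}^2=\lim_{t\to\infty}\|u(t)\|_{L^2}^2
 =2\int_0^\infty\la\rho u,F\ra\,dt\lesssim\|F\|_{L^2_tL^2}^2 ,
\]
which is the dual of the first bound for $q=2$. For $q>2$ the first bound is part of Lemma \ref{egs}.

The first bound and its dual show that $F\mapsto\int_0^\infty U(t-s)F(s)\,ds$ maps $L^{r'}_tZ'$ to $L^q_tY$. Unless $q=r=2$ we have $r'<q$, and the Christ--Kiselev lemma gives the second bound. (To have a norm-continuous kernel, replace $P_c$ by $1_{[0,n]}(H)$, which maps $H^{-1}$ to $H^1$, and let $n\to\infty$.)
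\end{proof}

We turn to derivatives. Let $Y$ be $L^p$ with $1<p<\infty$, or $L^{2,s}$ with $s\in\RR$. For $\mu\ge1$ put $\Lambda_\mu=(\mu^2-\Delta)^{1/2}$. The operators $\mu\Lambda_\mu^{-1}$ and $\partial_j\Lambda_\mu^{-1}$ have symbols $a(\xi/\mu)$, where $a$ is a fixed smooth symbol of order zero. Therefore
\begin{equation}\label{mult}
 \mu\|\Lambda_\mu^{-1}\|_{Y\to Y}+\|\partial_j\Lambda_\mu^{-1}\|_{Y\to Y}\lesssim1
 \quad\text{uniformly in }\mu\ge1 .
\end{equation}
On $L^p$ this is Mikhlin's theorem. On $L^{2,s}$ it holds because a function of $\xi$ whose derivatives of every order are bounded multiplies $H^s(\RR^3_\xi)$ into itself. Since $\Lambda_\mu=\mu^2\Lambda_\mu^{-1}-\sum_j(\partial_j\Lambda_\mu^{-1})\partial_j$, it follows that, again uniformly,
\begin{equation}\label{equiv}
 \|\Lambda_\mu f\|_Y\sim\mu\|f\|_Y+\|\nabla f\|_Y .
\end{equation}

\begin{lemma}\label{sqrt} (Comparison of square roots)
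For all large $K$, the operator $S=\Lambda_K(H+K^2)^{-1/2}$ satisfies
\[
 \|Sf-f\|_Y\le CK^{-1}\|f\|_Y\qquad(f\in L^2\cap Y),
\]
with $C$ independent of $K$.
\end{lemma}

\begin{proof}
By \eqref{H}, we can factor $H+\mu^2=\Lambda_\mu(1+B_\mu)\Lambda_\mu$ as a map from $H^1$ to $H^{-1}$, where
\[
 B_\mu=i\Lambda_\mu^{-1}A\cdot(\nabla\Lambda_\mu^{-1})
 +i(\Lambda_\mu^{-1}\nabla)\cdot A\Lambda_\mu^{-1}
 +\Lambda_\mu^{-1}V\Lambda_\mu^{-1}.
\]
As $A$ and $V$ are bounded, \eqref{mult} shows that $B_\mu=O(\mu^{-1})$ on $L^2$ and on $Y$. For large $\mu$, the Neumann series gives $C_\mu:=(1+B_\mu)^{-1}-1=O(\mu^{-1})$ on both spaces, and
\[
 (H+\mu^2)^{-1}-\Lambda_\mu^{-2}=\Lambda_\mu^{-1}C_\mu\Lambda_\mu^{-1}.
\]
Apply the formula $a^{-1/2}=\frac2\pi\int_0^\infty(a+\nu^2)^{-1}d\nu$ to $H+K^2$ and to $K^2-\Delta$, and subtract. With $\mu=(K^2+\nu^2)^{1/2}$, this yields
\[
 S-1=\frac2\pi\int_0^\infty(\Lambda_K\Lambda_\mu^{-1})\,C_\mu\,\Lambda_\mu^{-1}\,d\nu .
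\]
By \eqref{equiv}, $\Lambda_K\Lambda_\mu^{-1}=O(1)$ for $\mu\ge K$. The integrand therefore has norm $O(\mu^{-2})$ on $L^2$ and on $Y$, and $\int_0^\infty\mu^{-2}d\nu=\pi/(2K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
It remains to treat $k=1$. Fix $K$ so large that $S-1$ has norm at most $\frac12$ on $L^2$, $Y$ and $Z'$. Then $S$ and $S^{-1}$ are bounded on these spaces. Since $\Lambda_K^{-1}S=(H+K^2)^{-1/2}$ commutes with $U(t)$,
\[
 \Lambda_KU(t)=S\,U(t)\,S^{-1}\Lambda_K\quad\text{on }H^1 .
\]
For $F\in C_c^\infty$, \eqref{equiv} and Lemma \ref{k0} now give
\[
 \|\Gamma F\|_{L^q_tY_1}\sim\|S\,\Gamma S^{-1}\Lambda_KF\|_{L^q_tY}
 \lesssim\|\Lambda_KF\|_{L^{r'}_tZ'}\sim\|F\|_{L^{r'}_t(Z')_1}.
\]
In the same way, $\|U(t)f\|_{L^q_tY_1}\lesssim\|S^{-1}\Lambda_Kf\|_{L^2}\lesssim\|f\|_{H^1}$.
\end{proof}

The estimates hold on every interval $[0,T]$ with the same constants, as one sees by extending $F$ by zero. When $k=1$, density also shows that $\Gamma F$ is continuous in $H^1$.

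\begin{remark}
Lemma \ref{sqrt} uses only the boundedness of $A$ and $V$. The $W^{2,p}$ estimate in \cite[Appendix B]{Koo} is derived from sup norms of derivatives of $A$, which Assumptions \ref{a1}--\ref{a3} do not supply. No such bound is used here.
\end{remark}

\section{Proof of the main theorem}\label{secmain}

From now on $p=18/5$, so that $(3,L^p)$ is admissible and
\[
 \frac1{p'}=\frac{13}{18}=\frac16+\frac2p=\frac12+\frac29 .
\]
H\"older's inequality and the embeddings $H^1\subset L^6$ and $W^{1,p}\subset L^9$ give
\begin{equation}\label{tri}
 \|f_1f_2f_3\|_{W^{1,p'}}\lesssim\|f_1\|_{H^1}\|f_2\|_{W^{1,p}}\|f_3\|_{W^{1,p}} .
\end{equation}
We first record the local theory, by the usual argument (cf.\ \cite{K2}).

\begin{lemma}\label{local} (Local solutions)
There is $\delta_1>0$ such that, if $\|\psi_0\|_{H^1}\le\delta_1$, then \eqref{nls} has a solution on $[0,1]$ which belongs to $L^3_tW^{1,p}$. Any two solutions with the same initial value coincide.
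\end{lemma}

\begin{proof}
Since $\phi_0\in H^2$, on intervals of length at most one we may omit $P_c$ from \eqref{lin} for the pairs $(\infty,L^2)$ and $(3,L^p)$. By \eqref{tri}, $g$ is given by a bounded real trilinear map from $C_tH^1\cap L^3_tW^{1,p}$ to $L^{3/2}_tW^{1,p'}$. So the Duhamel map is a contraction on a small ball of the first space.

If $u$ and $v$ are two solutions, then
\[
 \|g(u)-g(v)\|_{L^{p'}}\lesssim(\|u\|_{L^{9/2}}+\|v\|_{L^{9/2}})^2\|u-v\|_{L^p}.
\]
As $H^1\subset L^{9/2}\cap L^p$, the case $k=0$ of \eqref{lin} gives $\|u-v\|_{L^3_tL^p}\le CT^{1/3}\|u-v\|_{L^3_tL^p}<\infty$ on $[0,T]$, where $C$ depends on the $H^1$ norms. Hence $u=v$ for a short time, and we repeat the argument.
\end{proof}

Next we construct the decomposition of \cite{GNT}. We will use the identity
\begin{equation}\label{gauge}
 DQ[z](iz)=iQ[z],
\end{equation}
obtained by differentiating $Q[e^{i\alpha}z]=e^{i\alpha}Q[z]$.

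\begin{lemma}\label{decomp} (Decomposition)
There are $\delta\in(0,\delta_1]$ and a smooth map $\kappa$ from a neighbourhood of $0$ in $H^{-1}$ to $\CC$ with the following properties. If $\|\psi\|_{H^1}<\delta$, then $z=\kappa(\psi)$ is the only point of $\{|z|\le\delta_0\}$ for which \eqref{dec} holds, and
\begin{gather}
 |z|+\|\eta\|_{H^1}\lesssim\|\psi\|_{H^1},\quad\la\eta,Q[z]\ra=0,\quad
 |(\phi_0,\eta)|\lesssim|z|^2\|\eta\|_{L^{2,-\sigma}},\label{d1}\\
 D\kappa(\psi)(i\psi)=iz,\qquad
 |D\kappa(\psi)h|\lesssim\sum_{j=1,2}|\la ih,D_jQ[z]\ra| .\label{d2}
\end{gather}
\end{lemma}

\begin{proof}
Let $b_j(\psi,z)=\la i(\psi-Q[z]),D_jQ[z]\ra$. The map $b=(b_1,b_2)$ is smooth near the origin of $H^{-1}\times\CC$, with $b(0,0)=0$ and $D_zb(0,0)\zeta=(\zeta_2,-\zeta_1)$. The implicit function theorem gives $\kappa$, and the formula $D\kappa=-(D_zb)^{-1}D_\psi b$ gives the inequality in \eqref{d2}.

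Suppose that \eqref{dec} holds for some $|z|\le\delta_0$. By \eqref{gauge}, $\la\eta,Q\ra=\la i\eta,DQ(iz)\ra=0$. Hence $|z|\le\|Q\|_{L^2}\le\|\psi\|_{L^2}$. This proves the first two statements in \eqref{d1}, and it forces $z=\kappa(\psi)$ if $\delta$ is small. The third statement follows from \eqref{Qest} and
\[
 \la i\eta,\zeta\phi_0\ra=\la i\eta,\zeta\phi_0-DQ[z]\zeta\ra\qquad(\zeta\in\CC).
\]
Finally, \eqref{dec} is preserved when $\psi$, $z$ and $\eta$ are multiplied by $e^{i\alpha}$. By uniqueness $\kappa(e^{i\alpha}\psi)=e^{i\alpha}\kappa(\psi)$, and differentiating in $\alpha$ gives the identity in \eqref{d2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $[0,T^*)$ be the largest interval on which the solution exists and $\|\psi(t)\|_{H^1}<\delta$. On this interval \eqref{dec} holds with $z(t)=\kappa(\psi(t))$, which is $C^1$. For $T<T^*$ set
\[
 M(T)=\sup_{0\le t\le T}|z(t)|+\|\eta\|_{X[0,T]} .
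\]
By Lemmas \ref{local} and \ref{decomp}, $M$ is finite and continuous, and $M(0)\lesssim\|\psi_0\|_{H^1}$.

\medskip\noindent\emph{The equations for $\eta$ and $z$.}
Put $w=\dot z+iE[z]z$, and write $g(Q+\eta)-g(Q)=G_1+G_2$ with
\[
 G_1=\pm(2|Q|^2\eta+Q^2\bar\eta),\qquad
 G_2=\pm(2Q|\eta|^2+\bar Q\eta^2+|\eta|^2\eta).
\]
From \eqref{nls}, \eqref{nep} and \eqref{gauge} we get
\begin{equation}\label{eta}
 i\partial_t\eta=H\eta+F,\qquad F=G_1+G_2-iDQ[z]w .
\end{equation}
Let $\mathcal L\eta=(H-E)\eta+G_1$. This real linear operator is symmetric with respect to $\la\cdot,\cdot\ra$, and differentiating \eqref{nep} gives $\mathcal LD_jQ=(D_jE)Q$. So
\[
 \la\mathcal L\eta,D_jQ\ra=(D_jE)\la\eta,Q\ra=0 .
\]
By \eqref{d2} we have $w=D\kappa(\psi)h$ with $h=\partial_t\psi+iE\psi$, and
\[
 ih=(H-E)\psi+g(\psi)=\mathcal L\eta+G_2 .
\]
Thus only $G_2$ contributes to the bound in \eqref{d2}. H\"older's inequality gives
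\begin{equation}\label{w}
\begin{split}
 |w|&\lesssim\sum_j\|D_jQ\|_{L^{2,2\sigma}}\,(\|Q\|_{L^6}+\|\eta\|_{L^6})\,\|\rho\eta\|_{L^6}^2\\
 &\lesssim(|z|+\|\eta\|_{H^1})\,\|\eta\|_{H^{1,-\sigma}}^2 .
\end{split}
\end{equation}

\medskip\noindent\emph{The a priori bound.}
All norms in this step are taken on $[0,T]$. Multiplication by an $H^2$ function is bounded on $H^1$, so
\[
 \|G_1\|_{H^{1,\sigma}}\lesssim\|Q\|_{H^{2,\sigma}}^2\|\eta\|_{H^{1,-\sigma}} .
\]
Each term of $G_2$ has at least two factors $\eta$ or $\bar\eta$, so \eqref{tri} gives
\[
 \|G_2\|_{W^{1,p'}}\lesssim(|z|+\|\eta\|_{H^1})\|\eta\|_{W^{1,p}}^2 .
\]
We also have $\|DQ[z]w\|_{H^1}\lesssim|w|$. Together with \eqref{w}, these bounds give
\begin{equation}\label{src}
 \|G_1\|_{L^2_tH^{1,\sigma}}+\|G_2\|_{L^{3/2}_tW^{1,p'}}+\|DQ[z]w\|_{L^1_tH^1}+\|w\|_{L^1_t}\lesssim M^3 .
\end{equation}
By \eqref{eta}, $P_c\eta=U(t)\eta(0)-i\Gamma F$. Applying Theorem \ref{linear} to each of the three terms of $F$, we obtain
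\[
 \|P_c\eta\|_X\lesssim\|\psi_0\|_{H^1}+M^3 .
\]
The remaining part of $\eta$ is $a(t)\phi_0$, with $a=(\phi_0,\eta)$. By \eqref{d1},
\[
 \|a\phi_0\|_X\lesssim\|a\|_{L^2_t\cap L^\infty_t}\lesssim M^3 .
\]
Lastly, let $\theta(t)=\int_0^tE[z(s)]\,ds$. Then $\frac d{dt}(e^{i\theta}z)=e^{i\theta}w$, so $|z(t)|\le|z(0)|+\|w\|_{L^1_t}$. Adding these estimates,
\[
 M(T)\le C\big(\|\psi_0\|_{H^1}+M(T)^3\big)\qquad(T<T^*),
\]
with $C$ independent of $T$. If $\psi_0$ is small, continuity yields $M(T)\le2C\|\psi_0\|_{H^1}$ for all $T<T^*$. In particular $\|\psi(t)\|_{H^1}\le\delta/2$ on $[0,T^*)$, and Lemma \ref{local} shows that $T^*=\infty$. The estimates of the theorem follow, and \eqref{src} holds on $[0,\infty)$.

\medskip\noindent\emph{Convergence.}
Since $w\in L^1_t$, the function $e^{i\theta}z$ has a limit $z_+$, and $E[z]=E[e^{i\theta}z]\to E[z_+]$. For $t_1<t_2$,
\[
 e^{it_2H}P_c\eta(t_2)-e^{it_1H}P_c\eta(t_1)=-ie^{it_2H}\,\Gamma(1_{[t_1,t_2]}F)(t_2).
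\]
By Theorem \ref{linear}, the $H^1$ norm of this difference is controlled by the norms in \eqref{src} taken over $[t_1,\infty)$. These tend to zero as $t_1\to\infty$, because their time exponents are finite. Hence $e^{itH}P_c\eta(t)$ converges in $H^1$ to some $\eta_+\in\operatorname{Ran}P_c$, and so $\|P_c\eta(t)-e^{-itH}\eta_+\|_{H^1}\to0$.

Finally, $a\in L^2(0,\infty)$. Its derivative is bounded, because $\partial_t\psi$ is bounded in $H^{-1}$ and $\dot z=D\kappa(\psi)\partial_t\psi$ is bounded. Therefore $a(t)\to0$, which completes the proof.
\end{proof}

\appendix
\section{Nonlinear bound states}

\begin{proof}[Proof of Lemma \ref{bound}]
Let $s\ge0$. We first show that if $u\in H^2$ and $f=(H-e_0)u\in L^{2,s}$, then
\begin{equation}\label{decay}
 \|u\|_{H^{2,s}}\lesssim\|f\|_{L^{2,s}}+\|u\|_{H^1}.
\end{equation}
Write
\[
 u=(-\Delta-e_0)^{-1}\big(f-iA\cdot\nabla u-i\nabla\cdot(Au)-Vu\big).
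\]
As in \eqref{mult}, the multipliers $\partial^\alpha(-\Delta-e_0)^{-1}$ with $|\alpha|\le2$ are bounded on every $L^{2,\ell}$. Since $|A|+|V|\lesssim\jx^{-1}$, we get
\[
 \|u\|_{H^{1,\ell}}\lesssim\|f\|_{L^{2,s}}+\|u\|_{H^{1,\ell-1}}\qquad(\ell\le s).
\]
Finitely many steps bound $\|u\|_{H^{1,s}}$ by the right side of \eqref{decay}. The commutator $[H,\jx^s]$ is of first order with coefficients $O(\jx^{s-1})$, so the same bound holds for $\|H(\jx^su)\|_{L^2}$. As the domain of $H$ is $H^2$, \eqref{decay} follows.

Taking $f=0$, we see that $\phi_0\in H^{2,s}$. The operator $R=(H-e_0)^{-1}P_c$ is bounded from $L^2$ to $H^2$, and by \eqref{decay} it is also bounded from $L^{2,s}$ to $H^{2,s}$.

For $z\ne0$ write $Q=zu$, $u=\phi_0+v$ and $\lambda=|z|^2$. Projecting onto $\phi_0$ and onto its orthogonal complement, we find that \eqref{nep} is equivalent to
\[
 E=e_0+\lambda(\phi_0,g(u)),\qquad
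 v=\lambda R\big[(\phi_0,g(u))\,v-g(u)\big].
\]
Since $H^{2,s}$ is an algebra, the second equation has the form $v=\lambda\Phi(v)$, where $\Phi$ is a real polynomial map of $H^{2,s}$ into itself. By the implicit function theorem, for small real $\lambda$ it has a unique small solution $v(\lambda)$, which is smooth in $\lambda$ and vanishes at $\lambda=0$. We use $s=2\sigma$ for existence and $s=0$ for uniqueness. The number $E$ is real, because $E\|u\|_{L^2}^2=(u,Hu)\pm\lambda\|u\|_{L^4}^4$. All the assertions now follow from the formula $Q[z]=z\big(\phi_0+v(|z|^2)\big)$ and the formula for $E$.
\end{proof}

\end{document}
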